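\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\alg}[1]{\mathbf{#1}}

\begin{document}

\title{Which nilpotent monoids are finitely related?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steindl proved that all finite $4$-nilpotent monoids are finitely related and found a $5$-nilpotent monoid that is not.
We classify the finitely related $5$-nilpotent monoids.
The answer depends only on which of the six rearrangements of $x^2y^2$ induce the same term function, and exactly eight partitions of these words give finitely related monoids.
For unrestricted nilpotency index we show that no effective classification exists.
Finite relatedness is $\Sigma^0_2$-complete for nilpotent monoids with three generators, and also for the Rees quotient monoids of single words.
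The same construction yields two finitely related nilpotent monoids whose direct product is not finitely related.
\end{abstract}

\maketitle

\section{Introduction}

Finite relatedness asks whether the term functions of a finite algebra can be described by finitely many relations.
The property connects clone theory with constraint satisfaction, and it is well understood in congruence modular varieties~\cite{AMM14,Bar18}.
For arbitrary finite algebras it is undecidable, as Moore showed by encoding Minsky machines~\cite{Mor19}.
Among semigroups, the nilpotent monoids provide small examples with and without the property.
We study the boundary between the two kinds.

A \emph{term function} of a semigroup $\alg S$ is a function $S^n\to S$ obtained by evaluating a nonempty word in $x_1,\dots,x_n$.
A function \emph{preserves} a relation $R\subseteq S^k$ if $R$ is closed under its coordinatewise application.
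A finite semigroup is \emph{finitely related} if its term functions are exactly the functions preserving some finite set of relations.
A semigroup with zero is \emph{$d$-nilpotent} if all products of $d$ elements are zero.
Adjoining a new identity element to it gives a \emph{$d$-nilpotent monoid}.
For a finite set $W$ of words, let $M(W)$ be the Rees quotient of the free monoid by the ideal of all words that are not factors of a member of $W$.
This is a nilpotent monoid.

Davey, Jackson, Pitkethly, and Szab\'o~\cite{DJPS11} proved finite relatedness for finite nilpotent semigroups and finite commutative semigroups.
Mayr~\cite{May13} proved it for $3$-nilpotent monoids and showed that it fails for the six-element Brandt monoid.
Steindl~\cite{Ste22} extended the positive result to $4$-nilpotent monoids and to free nilpotent monoids, and he constructed a $5$-nilpotent monoid that is not finitely related.
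Glasson~\cite{Gla24} found many further negative examples, including $M(abab)$, $M(ab^2a)$, and $M(abab,a^2b^2)$.
He also found two semigroups that are not finitely related although their product is.
Sapir~\cite{Sap25} gave sufficient conditions in both directions and showed that $M(a^2b^2)$ is finitely related while $M(ab^2a,a^2b^2)$ is not.
Together with Glasson's work, this settles the monoids $M(W)$ for which $W$ consists of rearrangements of $a^2b^2$.

We answer the following questions, the last of which is raised in~\cite{Ste22}.
\begin{itemize}
\item Which $5$-nilpotent monoids are finitely related?
\item Is there an effective criterion for all nilpotent monoids, or at least for the monoids $M(w)$?
\item Is a direct product of two finitely related semigroups finitely related?
\end{itemize}

\section{Results}

For $f\colon S^n\to S$ and $i<j$, the \emph{identification minor} $f_{ij}$ arises from $f$ by substituting $x_j$ for $x_i$.
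Following~\cite{Ste22}, we say that $f$ has \emph{IMT} if all $f_{ij}$ are term functions.

\begin{lma}[{\cite{RS83}, \cite[Theorem~2.9]{DJPS11}}]\label{lma:imt}
A finite semigroup is finitely related if and only if there is $k$ such that all functions with IMT of arity greater than $k$ are term functions.
\end{lma}

\noindent
The least such $k$ is the \emph{degree} of the semigroup.

We call words $u,v$ \emph{equivalent}, and write $u\approx v$, if the monoid under consideration satisfies this identity.
The six rearrangements of $x^2y^2$ are
\[
P=xxyy,\quad O=xyxy,\quad N=xyyx,\qquad
P'=yyxx,\quad O'=yxyx,\quad N'=yxxy.
\]
Let $H$ be the graph in which two of these words are adjacent if they differ by swapping two neighboring letters.
It consists of the $4$-cycle $O,N,O',N'$ and the edges $PO$ and $P'O'$.

\begin{thm}\label{thm:five}
For a finite $5$-nilpotent monoid $\alg S$ the following are equivalent:
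\begin{enumerate}
\item $\alg S$ is finitely related.
\item $\alg S$ has degree at most $\max(|S|,7)$.
\item Every equivalence class of the six words induces a connected subgraph of $H$.
\end{enumerate}
\end{thm}

Up to renaming, the edges of $H$ are the three identities
\[
\sigma_{11}\colon xyxy\approx yxxy,\qquad
\sigma_{12}\colon xyxy\approx xxyy,\qquad
\sigma_{22}\colon xyxy\approx xyyx.
\]
So condition~(3) allows one partition for each subset of these identities, namely
\[
\begin{array}{llll}
P|O|N|N'|O'|P', & P|ON'|NO'|P', & PO|N|N'|O'P', & P|ON|N'O'|P',\\[2pt]
PON'|NO'P', & P|ONN'O'|P', & PON|N'O'P', & PONN'O'P'.
\end{array}
\]
In a $4$-nilpotent monoid all six words are equivalent.
In Steindl's example $\{P,P'\}$ is a class.
Hence Theorem~\ref{thm:five} contains both his positive and his negative result~\cite[Theorems~2.3 and~2.5]{Ste22}, apart from his degree bound for $|S|\le5$.
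It also contains the classification of Glasson and Sapir mentioned above.

The bound in~(2) is attained whenever $|S|\ge7$.
Indeed, let $n=|S|$ and change the value of $x_1\cdots x_n$ from $0$ to $1$ at one tuple with distinct entries.
The resulting function has IMT and is not a term function.

Our second theorem rules out a similar criterion for all nilpotent monoids.

\begin{thm}\label{thm:undec}
Finite relatedness is $\Sigma^0_2$-complete, and in particular undecidable, for each of the following classes:
\begin{enumerate}
\item the monoids $M(W)$ with $W$ a finite subset of $\{a,b,c\}^*$;
\item the monoids $M(w)$ with $w$ a single word.
\end{enumerate}
In neither class is the degree of the finitely related members bounded by a computable function of their size.
\end{thm}

A finite monoid with one generator is commutative and therefore finitely related.
We leave open whether two generators suffice for undecidability.

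The answer to the question on direct products also depends on the nilpotency index.

\begin{thm}\label{thm:prod}
A direct product of two finitely related $5$-nilpotent monoids is finitely related.
However, there are finite sets $W_1,W_2\subseteq\{a,b,c\}^*$ such that $M(W_1)$ and $M(W_2)$ are finitely related and $M(W_1)\times M(W_2)$ is not.
\end{thm}

\section{Proofs}

Throughout, $\alg S$ is a finite $d$-nilpotent monoid.
Words may be empty, and the empty word evaluates to $1$.
The \emph{content} of a word is the set of its letters.
A letter is \emph{linear} in a word if it occurs exactly once.
The \emph{span} of a letter is the interval of positions from its first to its last occurrence.
We write $u[Y]$ for the word obtained from $u$ by deleting all letters outside $Y$, and $u[x,y]$ for $u[\{x,y\}]$.
An \emph{isoterm} is a word that is equivalent only to itself.

Equivalent words have the same content, and $u\approx v$ implies $u[Y]\approx v[Y]$.
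If $x^e\approx x^{e'}$ with $1\le e<e'$, then $s^e=0$ for all $s\ne1$.
Hence $x^e$ is an isoterm unless $x^e\approx x^{e+1}$.

\begin{lma}\label{lma:local}
If $u[Y]\approx v[Y]$ for all sets $Y$ of at most $d$ letters, then $u\approx v$.
\end{lma}

\begin{proof}
The words have the same content.
Given an assignment, let $Y$ consist of the letters in this content whose value is not $1$.
If $|Y|\le d$, the hypothesis applies.
Otherwise both words evaluate to $0$.
\end{proof}

We use a variant of the schemes of~\cite{DJPS11} in which variables are deleted rather than identified.
A \emph{$k$-system} on a finite set $X$ is a family of words $u_Y$, indexed by the sets $Y\subseteq X$ with $|Y|\le k$, such that $u_Y$ has content $Y$ and $u_Y[Z]\approx u_Z$ for $Z\subseteq Y$.
A word $u$ over $X$ \emph{realizes} the system if $u[Y]\approx u_Y$ for all these $Y$.

\begin{lma}\label{lma:system}
$\alg S$ is finitely related if and only if, for some $k\ge d$, every $k$-system is realized by a word.
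For such $k$ the degree is at most $\max(|S|,k+1,d+2)$.
\end{lma}

\begin{proof}
Assume every $k$-system is realized.
Let $n>\max(|S|,k+1,d+2)$ and let $f\colon S^n\to S$ have IMT.
For a set $Y$ of at most $n-2$ variables, set the other arguments of $f$ equal to $1$.
By IMT the resulting function is induced by a word $u_Y$ over $Y$.
Clearly $u_Y[Z]\approx u_Z$ for $Z\subseteq Y$.
So $u_Y$ has content $Y\cap X$, where $X$ is the set of variables $x$ with $u_{\{x\}}$ nonempty.
Let $u$ realize the resulting $k$-system on $X$.

By Lemma~\ref{lma:local} we have $u[Y]\approx u_Y$ whenever $|Y|\le n-2$.
In particular, $u$ and $f$ agree on tuples with at most $d+1$ entries different from $1$.
Let $t$ induce $f_{ij}$, and let $u'$ arise from $u$ by substituting $x_j$ for $x_i$.
Then $t$ and $u'$ agree on tuples with at most $d$ entries different from $1$, so $t\approx u'$.
Every tuple in $S^n$ has two equal entries.
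Hence $u$, which is nonempty because $t$ is, induces $f$.

Conversely, let the term functions be determined by finitely many relations, each containing at most $r\ge1$ tuples.
Then $f\colon S^X\to S$ is a term function provided that, for every $\pi\colon X\to\{1,\dots,r\}$, the function
\[
f_\pi(y_1,\dots,y_r):=f\bigl((y_{\pi(x)})_{x\in X}\bigr)
\]
is a term function.
Put $k:=rd$ and consider a $k$-system on $X\neq\emptyset$.
For $a\in S^X$ let $Y(a):=\{x\mid a_x\ne1\}$.
Define $f(a):=u_{Y(a)}(a)$ if $|Y(a)|\le k$, and $f(a):=0$ otherwise.
Note that $f(a)=0$ whenever $|Y(a)|\ge d$.

Given $\pi$, let $J:=\{j\mid |\pi^{-1}(j)|\ge d\}$ and $Y:=X\setminus\pi^{-1}(J)$.
Then $|Y|\le k$, and $f_\pi$ is induced by
$u_Y\bigl((y_{\pi(x)})_{x\in Y}\bigr)\prod_{j\in J}y_j^d$.
So $f$ is induced by a word, and this word realizes the system.
\end{proof}

\begin{lma}\label{lma:obstruction}
Suppose there are finite sets $Z\subseteq X$, with $|Z|$ arbitrarily large, and words $w_z$ with content $X\setminus\{z\}$ for $z\in Z$, such that
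\begin{enumerate}
\item[(i)] $w_z[X\setminus\{z'\}]\approx w_{z'}[X\setminus\{z\}]$ for all $z,z'\in Z$;
\item[(ii)] no word $u$ over $X$ satisfies $u[X\setminus\{z\}]\approx w_z$ for all $z\in Z$.
\end{enumerate}
Then $\alg S$ is not finitely related.
\end{lma}

\begin{proof}
Let $k\ge d$ and $|Z|>k$.
For $|Y|\le k$ choose $z\in Z\setminus Y$ and put $u_Y:=w_z[Y]$.
By~(i) this is a $k$-system, which up to equivalence does not depend on the choices.
By Lemma~\ref{lma:local}, a word realizing it would contradict~(ii).
\end{proof}

As in~\cite{Ste22,Gla24}, we construct words by ordering the occurrences of their letters.

\begin{lma}\label{lma:orient}
Let $G$ be a finite graph without induced cycles of length greater than $\ell$.
Every orientation of $G$ without directed cycles of length at most $\ell$ is contained in a linear order.
\end{lma}

\begin{proof}
A shortest directed cycle would have no chord, so its length would be at most $\ell$.
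Thus the orientation is acyclic and extends to a linear order.
\end{proof}

We now let $d=5$.
The following facts are immediate.
\begin{enumerate}
\item[(F1)] If $xtx\approx x^2t$, then $P\approx O\approx N$.
If $xtx\approx tx^2$, then $P\approx O\approx N'$.
Either conclusion implies that all classes in $H$ are connected.
\item[(F2)] If $x^2t\approx tx^2$, then $P\approx P'\approx N\approx N'$.
\item[(F3)] If $x^2\approx x^3$, then $s^2=0$ for $s\ne1$.
In this case $x^2t\approx tx^2$, and every word in $x,y$ of length at least $5$ in which both letters are repeated is equivalent to $P$.
\end{enumerate}
If $\alg S$ is noncommutative, then $x$ and $xy$ are isoterms.

\begin{lma}\label{lma:pairs}
Let $\alg S$ be $5$-nilpotent and noncommutative.
If $u[Y]\approx v[Y]$ whenever $|Y|\le2$, then $u\approx v$.
\end{lma}

\begin{proof}
The words have the same content and the same linear letters, and the latter appear in the same order.
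Given an assignment, delete the letters with value $1$.
If both remaining words have length at least $5$, both evaluate to $0$.
So we may assume that $u$ has length at most $4$ and at least three different letters.
If all of these are linear, then $u=v$.

Otherwise $u$ consists of two occurrences of $x$ and linear letters $s,t$, with $s$ before $t$.
If $x$ occurs more than twice in $v$, then $x^2\approx x^3$.
In that case $v\approx x^2st$, since both sides vanish for $x\ne1$.
Hence we may assume that $u$ and $v$ are among
\[
x^2st,\quad sx^2t,\quad stx^2,\quad xsxt,\quad xstx,\quad sxtx.
\]
If $xtx\approx x^2t$ or $xtx\approx tx^2$, then each of these words is equivalent to one of the first three.
If neither identity holds, then the restrictions to $\{x,s\}$ and $\{x,t\}$ distinguish each of the last three from all the others.
Finally, the first three are equivalent if $x^2t\approx tx^2$, and otherwise these restrictions distinguish them.
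\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Clearly (2) implies (1).

\medskip
\emph{(3) implies (2).}
A finite commutative monoid has degree at most $\max(|S|,4)$ by~\cite[Theorem~3.6]{DJPS11}.
So let $\alg S$ be noncommutative.
By Lemma~\ref{lma:system} it suffices to realize a given $6$-system $(u_Y)$ on $X$.
By Lemma~\ref{lma:pairs} we only need a word $u$ with
\begin{equation}\label{eq:goal}
u[Y]\approx u_Y\quad\text{for }|Y|\le2.
\end{equation}

Let $L:=\{t\in X\mid u_{\{t\}}=t\}$.
If $P\approx P'$, then all six words are equivalent by~(3), and we put $D:=\emptyset$.
If $P\not\approx P'$, then $x^2t\not\approx tx^2$ and $x^2\not\approx x^3$ by (F2) and (F3), and we put $D:=\{x\in X\mid u_{\{x\}}=x^2\}$.
Letters of $L$ occur once, and letters of $D$ twice, in every $u_Y$ containing them.
We first arrange these occurrences.

The occurrence of a letter in $L$ has \emph{sort} $0$.
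The first and second occurrence of a letter in $D$ have sort $1$ and $2$, respectively.
In addition to $\sigma_{11},\sigma_{12},\sigma_{22}$, consider
\[
\sigma_{00}\colon st\approx ts,\qquad
\sigma_{01}\colon xtx\approx tx^2,\qquad
\sigma_{02}\colon xtx\approx x^2t.
\]
Call a pair $ij$ of sorts \emph{free} if $\alg S$ satisfies $\sigma_{ij}$.
The pair $00$ is not free.
Let $G$ be the graph on the occurrences in which two vertices are adjacent if they belong to the same letter or their pair of sorts is not free.
We claim:
\begin{equation}\label{eq:orient}
\parbox{0.85\textwidth}{Two arrangements of the occurrences of two letters from $L\cup D$ are equivalent if and only if they order the ends of each edge of $G$ in the same way.}
\end{equation}
Indeed, in such a word a swap of neighboring occurrences of different letters, of sorts $i$ and $j$, is the identity $\sigma_{ij}$ up to renaming.
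One arrangement can be sorted into the other by swapping only pairs on which they disagree.
This proves the ``if'' part.
The converse follows from noncommutativity for two letters in $L$, from $x^2t\not\approx tx^2$ for one letter in each set, and from~(3) for two letters in $D$.

By~\eqref{eq:orient} the words $u_Y$ determine one common orientation of $G$.
It has no directed cycle of length at most $6$, since any six occurrences appear together in some $u_Y$.
Next we show that every induced cycle in $G$ has length at most $6$.

Suppose first that $12$ is not free.
Then two vertices of the same sort have the same neighbors, apart from each other.
An induced cycle of length at least $5$ contains no two such vertices.
As there are only three sorts, no such cycle exists.

Now let $12$ be free, and consider an induced cycle of length at least $4$.
If $ii$ is not free, then the cycle has at most two vertices of sort $i$, because it contains no triangle.
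If $11$ is free, then a vertex of sort $1$ has no neighbor of sort $1$ and only one of sort $2$.
So if it lies on the cycle, it has a neighbor of sort $0$ on the cycle.
This neighbor is adjacent to all vertices of sort $1$, and hence the cycle has at most two of these.
The same applies to sort $2$.
Thus the length is at most $6$.

Lemma~\ref{lma:orient} and~\eqref{eq:orient} now give a word $w$ over $L\cup D$ that satisfies~\eqref{eq:goal} for $Y\subseteq L\cup D$.

Let $x\in X\setminus(L\cup D)$.
Color each $t\in L$ by the equivalence class of $u_{\{x,t\}}$, with $t$ renamed to a fixed letter.
Split $w[L]$ into maximal blocks of constant color.
There are at most four blocks.
Otherwise let $Y$ consist of $x$ and one letter from each of five consecutive blocks.
In $u_Y$, any two consecutive ones among these five letters are separated by an $x$, since their colors differ.
So $x$ occurs $e\ge4$ times.
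But then $u_Y[x,t]\approx x^et$ for all five letters $t$ by $5$-nilpotence, a contradiction.

Now let $Y$ consist of $x$ and one representative of each block.
In $u_Y$ replace each representative by its block.
The resulting word $w_x$ satisfies $w_x[L]=w[L]$, and it satisfies~\eqref{eq:goal} on subsets of $L\cup\{x\}$.
Merge $w$ and all the $w_x$ along their common subword $w[L]$ into a word $u$.

It remains to check~\eqref{eq:goal} for $Y=\{x,y\}$ with $x\notin L\cup D$ and $y\notin L$.
The words $u[Y]$ and $u_Y$ agree when $x$ or $y$ is $1$.
So they are equivalent if both have length at least $5$.
This is always the case if $P\not\approx P'$, because $x$ then occurs at least three times.
If $P\approx P'$, all six words of length $4$ are equivalent.
If just one of $u[Y]$ and $u_Y$ has length $4$, then $x^2\approx x^3$, and both are equivalent to $P$ by (F3).
This proves~\eqref{eq:goal}.

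\medskip
\emph{(1) implies (3).}
Assume some class is disconnected.
By (F1), $\alg S$ is noncommutative and $xtx$ is equivalent to neither $x^2t$ nor $tx^2$.
If $x^2\approx x^3$, then a word with one $t$ and at least three $x$'s is equivalent to $x^2t$.
It follows that $xtx$ is an isoterm.

We apply Lemma~\ref{lma:obstruction} in four cases.
By Lemma~\ref{lma:pairs}, condition~(i) only needs to be checked on pairs of letters.
In each case $u$ denotes a hypothetical word violating~(ii).
Its restrictions to pairs are equivalent to those of the words $w_z$.

\smallskip
Case 1, $P\approx N$ or $P\approx N'$.
Passing to the opposite monoid interchanges the two alternatives, so assume $P\approx N$.
Then $P\not\approx O$, since otherwise all classes would be connected.
For $n\ge5$ let
\[
v:=r\,y_1\,s\,(y_2y_1)(y_3y_2)\cdots(y_ny_{n-1})\,t\,y_n.
\]
For $1<i<n$, deleting $y_i$ from $v$ leaves a product $v_iv_i'$ whose factors have the contents $\{r,s,y_1,\dots,y_{i-1}\}$ and $\{y_{i+1},\dots,y_n,t\}$.
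Let $Z:=\{y_2,\dots,y_{n-1}\}$ and $w_{y_i}:=xv_ixv_i'$.
The restriction to $\{x,y_j\}$ is $xy_j^2x$ or $x^2y_j^2$, and the restrictions to other pairs do not depend on $i$.
So~(i) holds.

Since $xtx$ is an isoterm, $u$ has the restrictions $xrx$, $xsx$, $y_1sy_1$, and $y_nty_n$.
Moreover,
\[
u[x,y_j]\approx x^2y_j^2,\qquad
u[r,y_j]\approx ry_j^2,\qquad
u[y_j,y_{j+1}]\approx y_jy_{j+1}y_jy_{j+1}.
\]
By (F3) and $P\not\approx O$, each $y_j$ occurs exactly twice in $u$.
We claim:
\begin{enumerate}
\item[(a)] If the span of $y_j$ meets that of $x$, then it is contained in it.
\item[(b)] If $j<n$ and the span of $y_j$ is contained in that of $x$, then the span of $y_{j+1}$ meets that of $x$.
\end{enumerate}
Suppose $x^2t\approx tx^2$.
By (F2), neither $O$ nor $O'$ is equivalent to $P$ or $P'$.
So the spans of $y_j$ and $y_{j+1}$ meet, which gives~(b).
The spans of $x$ and $y_j$ are disjoint or nested, and only the former contains $r$.
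This gives~(a).

Suppose $x^2t\not\approx tx^2$.
Then every $y_j$ starts after $r$, and hence after the first $x$.
So if the spans of $x$ and $y_j$ meet, $u[x,y_j]$ is $xy_jxy_j$ or $xy_j^2x$.
Now $P\not\approx O$ gives~(a).
It also shows that $y_{j+1}$ starts before $y_j$ ends, which gives~(b).

The spans of $x$ and $y_1$ meet in $s$.
By (a) and (b) the span of $x$ contains that of $y_n$, and hence contains $t$.
Thus $u[x,t]=xtx$, contrary to $u[x,t]\approx x^2t$.

\smallskip
From now on $P$ is equivalent to neither $N$ nor $N'$.
By (F2) and (F3), $x^2$ is an isoterm.
So in the remaining cases every letter occurs exactly twice in $u$.
We use a familiar observation on partial orders:
\begin{equation}\label{eq:poset}
\parbox{0.85\textwidth}{An element that is comparable with all vertices of a path in the incomparability graph lies below all of them or above all of them.}
\end{equation}
Consequently, a cycle $z_1,\dots,z_n$ with $n\ge6$ is not the incomparability graph of a partial order.
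By~\eqref{eq:poset} each element would be minimal or maximal, whereas $z_1,z_3,z_5$ would form a chain.

\smallskip
Case 2, $\{P,P'\}$ is a class.
Here we use the chain words of~\cite{Ste22}.
Let $n\ge6$ and $X=Z=\{z_1,\dots,z_n\}$, read indices modulo $n$, and put
\[
w_{z_i}:=z_{i+1}(z_{i+2}z_{i+1})(z_{i+3}z_{i+2})\cdots(z_{i+n-1}z_{i+n-2})z_{i+n-1}.
\]
The restriction to $\{z_j,z_{j+1}\}$ is $z_jz_{j+1}z_jz_{j+1}$, and all other pairs have disjoint spans.
So~(i) holds.
Order the letters by saying that $z$ is below $z'$ if $z$ ends before $z'$ starts in $u$.
The incomparability graph is an $n$-cycle, a contradiction.

\smallskip
Assume that neither Case~1 nor Case~2 applies.
If $O$ were equivalent to $N$ or $N'$, then $\{O,N,O',N'\}$ would be a union of connected classes, and $P,P'$ would be singletons.
So $\{N,N'\}$ is a union of classes, which means that equivalence preserves whether two spans are nested.
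Moreover, one of $O\approx O'$, $N\approx N'$, $P\approx O'$ holds.
Otherwise the only possible nontrivial classes would be $\{P,O\}$ and $\{P',O'\}$, which are connected.

For an interval $I$ of integers, let $\alpha(I)$ and $\beta(I)$ list the letters $z_j$, $j\in I$, in increasing order of $j+(-1)^j$ and of $j-(-1)^j$, respectively.
If $l\ge j+2$, then $z_j$ precedes $z_l$ in both words.
Of two consecutive indices, the odd one comes first in $\alpha(I)$ and the even one comes first in $\beta(I)$.

\smallskip
Case 3, $O\approx O'$ or $N\approx N'$.
Let $n\ge6$ be even and $X=Z=\{z_1,\dots,z_n\}$.
Put $I_i:=[i+1,i+n-1]$ and read the indices of letters modulo $n$.

If $O\approx O'$, let $w_{z_i}:=\alpha(I_i)\beta(I_i)$.
This is the pattern introduced in~\cite{Sap25}.
Consecutive letters are nested with the odd one outside, and all other pairs have type $O$ or $O'$.
So~(i) holds.
In $u$, the order ``$z$ starts before $z'$ starts and ends before $z'$ ends'' has an $n$-cycle as its incomparability graph, a contradiction.

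If $N\approx N'$, let $w_{z_i}$ be $\alpha(I_i)$ followed by the reverse of $\beta(I_i)$.
This is the maelstrom pattern of~\cite{Gla24}.
Consecutive letters alternate, starting with the odd one, and all other pairs are nested.
So~(i) holds.
In $u$, inclusion of spans has an $n$-cycle as its incomparability graph, again a contradiction.

\smallskip
Case 4, $P\approx O'$, $O\not\approx O'$, and $N\not\approx N'$.
The classes are $\{P,O'\}$, $\{P',O\}$, $\{N\}$, and $\{N'\}$.
Let $n\ge5$ be odd, $X:=\{z_1,\dots,z_n\}$, and $Z:=\{z_2,\dots,z_{n-1}\}$.
For $1<i<n$ put $I:=[i+1,n]$ and $J:=[1,i-1]$.
In the word
\[
\alpha(I)\beta(I)\alpha(J)\beta(J),
\]
the factor $\beta(I)$ ends with $z_n$ and $\alpha(J)$ starts with $z_1$.
Let $w_{z_i}$ be the result of swapping these two occurrences.
Consecutive letters are nested with the odd one outside.
The restriction to $\{z_1,z_n\}$ is $z_nz_1z_nz_1$.
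For every other pair $j<l$ it is $z_jz_lz_jz_l$ or the equivalent word $z_l^2z_j^2$.
So~(i) holds.

In $u$, the spans of $z_1$ and $z_3$ both contain $z_2$.
Hence $u[z_1,z_3]=z_1z_3z_1z_3$.
Apply~\eqref{eq:poset} to the first order from Case~3.
It shows that $z_1$ starts before each of $z_3,\dots,z_n$.
Therefore
\[
u[z_1,z_{n-1}]=z_1z_{n-1}z_1z_{n-1},\qquad u[z_1,z_n]=z_1^2z_n^2.
\]
This is impossible, since the span of $z_n$ contains that of $z_{n-1}$.
\end{proof}

We turn to Theorem~\ref{thm:undec}.
The plan is to build a monoid that remembers the order of two letters when they represent consecutive configurations of a machine.
Long periodic computations then give the words required in Lemma~\ref{lma:obstruction}.
The main work is to exclude all other obstructions.

An \emph{action} is one of the following six pairs.
Each stands for a relation between an old value $v$ and a new value $v'$ in $\N_0$.
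\[
\begin{array}{lll}
(2,2)\colon v=v'=0,\quad & (2,3)\colon v=0,\ v'=1,\quad & (3,2)\colon v=1,\ v'=0,\\[2pt]
(4,4)\colon v'=v, & (4,5)\colon v'=v+1, & (5,4)\colon v'=v-1.
\end{array}
\]
For $\kappa\ge2$, a \emph{transition} is a $\kappa$-tuple of actions at least one of which is $(2,3)$.
It defines a relation on $\N_0^\kappa$ coordinatewise.
For a set $T$ of transitions, write $\gamma\to\gamma'$ if some member of $T$ relates $\gamma$ to $\gamma'$.
Call $T$ \emph{deterministic} if every vector has at most one successor.

Let $\Gamma_T$ be the undirected graph underlying $\to$.
Call $T$ \emph{bounded} if the lengths of the cycles in $\Gamma_T$ are bounded.
If $T$ is deterministic, then each cycle in $\Gamma_T$ is directed and has no chord.
This is because a cycle has as many edges as vertices, and each vertex contributes at most one edge.

\begin{lma}\label{lma:machine}
From an index of a computably enumerable set $E\subseteq\N_0$ one can compute $\kappa$ and a deterministic set $T$ of transitions that is bounded if and only if $E$ is finite.
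\end{lma}

\begin{proof}
Take a register machine~\cite{Min67} with registers $r_1,\dots,r_s$, $s\ge2$, that halts on $(e,0,\dots,0)$ exactly when $e\in E$.
Add two registers, a store and a clock, and consider the following program.
\begin{enumerate}
\item Stop unless all registers other than the store are zero.
\item Move the content of the store to both $r_1$ and $r_2$, one unit at a time. Then move the content of $r_2$ back to the store.
\item Run the machine, incrementing the clock after each instruction.
\item When it halts, count all registers other than the store down to zero and return to~(1).
\end{enumerate}
By inserting idle instructions we may assume that no instruction passes control to itself.

Use one coordinate for each register and one for each instruction.
A step from instruction $q$ to $q'$ becomes a transition with $(3,2)$ at $q$, with $(2,3)$ at $q'$, and with $(2,2)$ at the other instructions.
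At a register it has $(4,5)$, $(5,4)$, $(2,2)$, or $(4,4)$, according to whether the register is incremented, decremented, found to be zero, or not involved.
The resulting set $T$ is deterministic.

No cycle stays within one of the four stages.
So every cycle passes through~(1), with some value $e$ in the store and zero in all other registers.
There is such a cycle exactly when $e\in E$.
It is then unique and has length at least $e$.
\end{proof}

Fix a deterministic $T$ and put $m:=15\kappa+1$.
A word is \emph{limited} if no letter occurs more than $m$ times.
A letter of a limited word is \emph{heavy} if it occurs $m$ times and \emph{light} otherwise.
A light letter with exactly $15\kappa$ occurrences is a \emph{ruler}.

Group the first $4\kappa$ occurrences of a heavy letter $x$ into consecutive pairs.
The intervals of positions spanned by these pairs are the \emph{slots} of $x$.
From left to right we denote them by
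\[
A_1(x),B_1(x),\dots,A_\kappa(x),B_\kappa(x).
\]
Likewise, group the occurrences of a ruler $z$ into consecutive triples.
They span the \emph{windows}
\[
V_{1,1}(z),\dots,V_{1,5}(z),\ \dots,\ V_{\kappa,1}(z),\dots,V_{\kappa,5}(z).
\]
The middle occurrence of a triple is the \emph{center} of its window.
The pairs $V_{i,j}(z),V_{i,j+1}(z)$ with $j\in\{1,2,4\}$ are called \emph{tight}.
A window \emph{fits} a slot if it contains the slot and the slot contains its center.
In other words, the five occurrences form the pattern $zxzxz$.

A light letter $z$ \emph{exposes} a heavy letter $x$ if $z$ occurs in the span of $x$ and one of the following holds:
\begin{itemize}
\item $z$ is not a ruler;
\item a window of $z$ meets a slot of $x$ without fitting it;
\item a slot of $x$ lies between the two windows of a tight pair of $z$.
\end{itemize}
A ruler $z$ \emph{links} a heavy letter $x$ to another heavy letter $y$ if there is $\tau\in T$ such that for every $i$, with $\tau_i=(j,j')$,
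\[
V_{i,1}(z)\text{ fits }A_i(x)\text{ and }A_i(y),\qquad
V_{i,j}(z)\text{ fits }B_i(x),\qquad
V_{i,j'}(z)\text{ fits }B_i(y).
\]
In this case $z$ occurs in the spans of both $x$ and $y$.

For a limited word $u$, let $\Delta(u)$ be the following graph on its content.
Two letters are adjacent if one of them is light, if one of them is exposed by some letter, or if some ruler links one to the other.
The definitions give:
\begin{enumerate}
\item[(D1)] $\Delta(u)$ depends only on the multiplicities of the letters and on the words $u[x,z]$ with $z$ light.
\item[(D2)] Each $\Delta(u[Y])$ is a subgraph of $\Delta(u)$. Each edge of $\Delta(u)$ is contained in a set $Y$ with $|Y|\le3$ for which $\Delta(u[Y])$ is complete.
\end{enumerate}

Let $W_T$ be the finite set of limited words $w\in\{a,b,c\}^*$ for which $\Delta(w)$ is complete.
To pass to a single word we use a device of Jackson and Sapir~\cite{JS00}.
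Take copies of the words in $W_T$ over pairwise disjoint alphabets and concatenate them, with a new linear letter between consecutive copies.
Call the result $w_T$.
In the next three lemmas, $\alg S$ is either $M(W_T)$ or $M(w_T)$.

\begin{lma}\label{lma:identities}
For a limited word $u$, we have $u\approx v$ if and only if every letter has the same multiplicity in $u$ and $v$, and $u[x,y]=v[x,y]$ for every edge $\{x,y\}$ of $\Delta(u)$.
In this case $\Delta(u)=\Delta(v)$.
\end{lma}

\begin{proof}
The words in $W_T$ are isoterms for $\alg S$, and they include $a,a^2,\dots,a^m$.
Together with (D2) this shows that the conditions are necessary.

Assume they hold.
Then $\Delta(u)=\Delta(v)$ by (D1), so they are symmetric in $u$ and $v$.
Let $\varphi$ substitute words for letters such that $\varphi(u)$ is a factor of $w$, where $w\in W_T$ or $w=w_T$.
It suffices to prove $\varphi(u)=\varphi(v)$.
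A word is determined by its restrictions to sets of at most two letters.
So it suffices to prove $u[x,y]=v[x,y]$ for distinct heavy letters $x,y$ with nonempty images.

Choose letters $x'$ in $\varphi(x)$ and $y'$ in $\varphi(y)$.
Since $w$ is limited, $x'$ occurs once in each of the $m$ copies of $\varphi(x)$ and nowhere else in $w$.
The same holds for $y'$ and $\varphi(y)$.
Hence $x'$ and $y'$ are distinct heavy letters of $w$.

Suppose $w=w_T$ and $x',y'$ belong to different copies.
Then a linear letter of $w$ separates all occurrences of $x'$ from all occurrences of $y'$.
It lies in the image of a linear letter $t$ of $u$ that separates $x$ from $y$.
As $t$ is adjacent to $x$ and $y$ in $\Delta(u)$, we get $u[x,y]=v[x,y]$.

In all other cases $x'$ and $y'$ are adjacent in $\Delta(w)$.
So some light letter $z'$ exposes one of them or links them.
It occurs in the span of one of them, say $x'$.
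This occurrence lies in the image of a letter $z$, which has at most as many occurrences in $u$ as $z'$ has in $w$.
Thus $z$ is light and occurs in the span of $x$.

If $z$ is not a ruler, it exposes $x$.
If $z$ is a ruler, then so is $z'$, and $z'$ occurs once in each copy of $\varphi(z)$ and nowhere else.
Then $u[x,y,z]$ is a renaming of $w[x',y',z']$.
Either way, $x$ and $y$ are adjacent in $\Delta(u)$, and so $u[x,y]=v[x,y]$.
\end{proof}

\begin{lma}\label{lma:cycles}
If $u$ is limited and $\Delta(u)$ has an induced cycle of length $n\ge5$, then $\Gamma_T$ has a cycle of length $n$.
\end{lma}

\begin{proof}
Let $K$ be the vertex set of the cycle.
Light letters and exposed letters are adjacent to all other letters, so $K$ contains none.
For each edge of the cycle choose a ruler that links its ends.
Let $F$ be the set of chosen rulers.

We first show that each $z\in F$ occurs in the span of each letter in $K$.
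For an end $x$ of the edge for which $z$ was chosen, $V_{i,1}(z)$ fits $A_i(x)$ for all $i$.
Assume that some $x\in K$ has this property, and let $y$ be a neighbor of $x$ on the cycle.
The slots $A_i(x)$ and $A_i(y)$ meet, since they contain the center of a common window.
Hence $V_{i,1}(z)$ meets $A_i(y)$ for all $i$.
As $\kappa\ge2$, the span of $y$ meets two different windows of $z$, so it contains an occurrence of $z$.
Since $y$ is not exposed, $V_{i,1}(z)$ fits $A_i(y)$ for all $i$.
The assertion follows by going around the cycle.

From now on we consider only slots of letters in $K$ and windows of rulers in $F$.
No letter in $K$ is exposed.
Therefore a window that meets a slot fits it, and no slot lies between the windows of a tight pair.
Also, every slot is fitted by some window.

If two slots meet, then every window fitting one of them meets, and hence fits, the other.
Conversely, two slots fitted by one window meet in its center.
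So meeting is an equivalence relation on slots.
The unions of its classes are disjoint intervals.
Number them consecutively from left to right, and let $\nu(A)$ be the number of the class of a slot $A$.

If the left and right window of a tight pair fit slots $A$ and $B$, respectively, then
\begin{equation}\label{eq:tight}
\nu(B)=\nu(A)+1.
\end{equation}
Indeed, $\nu(A)<\nu(B)$.
A slot with an intermediate number could meet neither window, so it would lie between them.

For $x\in K$ define $\gamma(x)\in\N_0^\kappa$ by
\[
\gamma(x)_i:=\nu(B_i(x))-\nu(A_i(x))-1.
\]
The number $\nu(A_i(x))$ is the same for all $x\in K$.
If $z\in F$ links $x$ to $y$, then~\eqref{eq:tight} and the table of actions give $\gamma(x)\to\gamma(y)$.

Suppose $\gamma(x)=\gamma(x')$.
Then corresponding slots of $x$ and $x'$ are fitted by the same windows.
So every neighbor $y\ne x'$ of $x$ on the cycle is adjacent to $x'$.
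In an induced cycle of length at least $5$ this forces $x=x'$.
Hence $\gamma$ maps $K$ onto a cycle of length $n$ in $\Gamma_T$.
\end{proof}

\begin{lma}\label{lma:bounded}
$\alg S$ is finitely related if and only if $T$ is bounded.
\end{lma}

\begin{proof}
Let $\ell\ge4$ bound the lengths of the cycles in $\Gamma_T$.
Put $k:=\max(3\ell,d+3)$ and consider a $k$-system $(u_Y)$ on $X$.
A letter $x$ has either the same multiplicity $e\le m$ in all $u_Y$ containing it, or multiplicity greater than $m$ in all of them.
In the second case these words vanish whenever $x\ne1$.
We can then delete $x$ and append $x^{m+1}$ to a word realizing the rest of the system.
So assume that all $u_Y$ are limited.

Let $\Delta$ be the union of the graphs $\Delta(u_Y)$ with $|Y|\le3$.
By (D2) and Lemma~\ref{lma:identities} it contains every $\Delta(u_Y)$.
For each edge $e$ of $\Delta$ choose $Y_e$ with $|Y_e|\le3$ such that $e$ is an edge of $\Delta(u_{Y_e})$.
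If $e$ has a light end, choose $Y_e=e$.
Put $p_e:=u_{Y_e}[e]$.
By Lemma~\ref{lma:identities},
\begin{equation}\label{eq:pe}
u_Y[e]=p_e\quad\text{whenever }Y\supseteq Y_e.
\end{equation}
We claim:
\begin{equation}\label{eq:glue}
\parbox{0.85\textwidth}{If a spanning subgraph $\Delta'$ of $\Delta$ has no induced cycle longer than $\ell$, then some word $u$ with the given multiplicities satisfies $u[e]=p_e$ for all edges $e$ of $\Delta'$.}
\end{equation}
To see this, join two occurrences if their letters are equal or adjacent in $\Delta'$.
Orient these edges by the natural order of the occurrences of each letter and by the words $p_e$.
An induced cycle of length at least $4$ cannot contain two occurrences of one letter.
So it comes from an induced cycle of $\Delta'$ and has length at most $\ell$.
Given any cycle of length at most $\ell$, let $Y$ consist of its letters and of the sets $Y_e$ for its edges.
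Then $|Y|\le3\ell$, and by~\eqref{eq:pe} the orientation of the cycle agrees with the order of $u_Y$.
So the cycle is not directed.
Now~\eqref{eq:glue} follows from Lemma~\ref{lma:orient}.

First apply~\eqref{eq:glue} to the graph of all edges with a light end.
This graph has no induced cycle longer than $3$.
We obtain a word $u'$ with $\Delta(u'[Y])=\Delta(u_Y)$ for $|Y|\le3$, by (D1) and~\eqref{eq:pe}.
Hence $\Delta(u')=\Delta$ by (D2).
By Lemma~\ref{lma:cycles} we may now apply~\eqref{eq:glue} to $\Delta$ itself.
Let $u$ be the resulting word.
For $|Y|\le d$ and an edge $e$ of $\Delta(u_Y)$, Lemma~\ref{lma:identities} and~\eqref{eq:pe} give
\[
u_Y[e]=u_{Y\cup Y_e}[e]=p_e=u[e].
\]
Thus $u[Y]\approx u_Y$.
By Lemma~\ref{lma:local} the word $u$ realizes the system, and by Lemma~\ref{lma:system} $\alg S$ is finitely related.

Conversely, let $\gamma^1\to\dots\to\gamma^n\to\gamma^1$ be a cycle in $\Gamma_T$, where $n\ge4$ is arbitrarily large.
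We construct a word in heavy letters $x_1,\dots,x_n$ and rulers $z_1,\dots,z_n$ by placing their occurrences on the real line.
Indices $g,h$ are read modulo $n$.
Let $C$ bound all entries of the $\gamma^h$, and put $a_i:=i(C+5)$.

Let $A_i(x_h)$ and $B_i(x_h)$ be the intervals of radius $0.1$ around $a_i$ and $a_i+1+\gamma^h_i$, respectively.
Put the remaining occurrences of $x_h$ far to the right.
The \emph{standard window at} an integer $p$ has its occurrences at $p-0.2$, $p$, and $p+0.2$.
Let $\tau\in T$ relate $\gamma^h$ to $\gamma^{h+1}$, and place the windows of $z_h$ as follows.
\begin{itemize}
\item If $\tau_i$ is $(2,2)$, $(2,3)$, or $(3,2)$, then $V_{i,1},\dots,V_{i,5}$ are standard at $a_i,\dots,a_i+4$.
\item Otherwise $V_{i,1}$, $V_{i,4}$, $V_{i,5}$ are standard at $a_i$, $p$, $p+1$, where $p:=a_i+1+\min(\gamma^h_i,\gamma^{h+1}_i)$.
The windows $V_{i,2}$ and $V_{i,3}$ lie inside $(a_i+0.3,a_i+0.7)$.
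\end{itemize}
Read the letters from left to right, breaking ties arbitrarily, to get a word $w$.

A window meets a slot only if it is standard at the same integer, and then it fits.
No integer lies between the windows of a tight pair.
So no $x_h$ is exposed.
By construction $z_h$ links $x_h$ to $x_{h+1}$.
If both windows of a tight pair fit slots, they are standard at consecutive integers.
Therefore a ruler can link $x_g$ to $x_h$ only if $\gamma^g\to\gamma^h$.
Since the given cycle has no chord, the heavy letters induce exactly the cycle $x_1,\dots,x_n$ in $\Delta(w)$.

The first occurrences of the heavy letters are the only occurrences at $a_1-0.1$, so they form a factor of $w$.
Let $w_{x_h}$ be obtained by deleting $x_h$ from $w$ and rearranging this factor as
\[
x_{h+1}\cdots x_nx_1\cdots x_{h-1}.
\]
Rearranging the factor does not change the graph, by (D1), and deleting heavy letters gives an induced subgraph.
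For an edge $e$ of $\Delta(w)$, the word $w_{x_h}[e]$ is the same for all $h$ with $x_h\notin e$.
By Lemma~\ref{lma:identities}, condition~(i) of Lemma~\ref{lma:obstruction} holds for $Z=\{x_1,\dots,x_n\}$.
In a word violating~(ii), the first $x_g$ would precede the first $x_{g+1}$ for every $g$ modulo $n$.
This is impossible, so $\alg S$ is not finitely related.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given a finite semigroup and $n$, one can decide whether all $n$-ary functions with IMT are term functions.
So finite relatedness is a $\Sigma^0_2$ property by Lemma~\ref{lma:imt}.
Finiteness of a computably enumerable set is $\Sigma^0_2$-complete~\cite[Chapter~IV]{Soa87}.
Both $W_T$ and $w_T$ can be computed from $\kappa$ and $T$.
Hence Lemmas~\ref{lma:machine} and~\ref{lma:bounded} prove hardness for both classes.
A computable bound on the degree would make the problem $\Pi^0_1$, again by Lemma~\ref{lma:imt}.
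This is impossible for a $\Sigma^0_2$-complete problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
By~\cite[Theorem~2.11]{DJPS11}, two finite algebras that generate the same variety are either both finitely related or both not.
So we may replace a direct product by a subdirect product.

Let $\alg S_1,\alg S_2$ be finitely related $5$-nilpotent monoids.
The set $(S_1\setminus\{1\})\times(S_2\setminus\{1\})$ together with $(1,1)$ is a subdirect product and a $5$-nilpotent monoid.
Suppose two of the six words are equivalent in it.
By Theorem~\ref{thm:five} they are joined by a path in $H$ within a class of $\alg S_1$, and also by one within a class of $\alg S_2$.
So any two occurrences that they order differently have a pair of sorts that is free for both monoids.
Sorting one word into the other therefore gives a path within their class for the subdirect product.
By Theorem~\ref{thm:five} this monoid is finitely related.

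For the second statement, Lemma~\ref{lma:machine} provides a deterministic set $T$ that is not bounded.
Passing to a subset, we may assume that all proper subsets of $T$ are bounded.
A transition contains the action $(2,3)$, so it cannot be applied twice in succession.
Hence $|T|\ge2$, and $T=T_1\cup T_2$ for proper subsets $T_1,T_2$.

A word in $W_T$ has at most two heavy letters, since two heavy letters are adjacent only in the presence of a light one.
So its graph needs at most one link to be complete, and $W_T=W_{T_1}\cup W_{T_2}$.
Thus $M(W_T)$ is a subdirect product of $M(W_{T_1})$ and $M(W_{T_2})$.
By Lemma~\ref{lma:bounded} the two factors are finitely related and $M(W_T)$ is not.
\end{proof}

\end{document}
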